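\documentclass{amsart}
\title{The Homogeneous Primes of Milnor-Witt $K$-Theory from Its Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\subjclass[2020]{19D45, 19G12, 12D15, 14F42}
\keywords{Milnor-Witt $K$-theory, homogeneous prime ideals, orderings}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kmw}{K^{MW}_*}
\newcommand{\km}{K^{M}_*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\begin{abstract}
We give a short proof of Thornton's description of the homogeneous prime
ideals in the Milnor-Witt $K$-theory of a field. The proof works directly
from the four defining relations. It uses neither quadratic forms nor the
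Milnor conjecture, and it is valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note gives an elementary proof of a theorem of Thornton \cite{Th}, which
lists the homogeneous prime ideals of the Milnor-Witt $K$-theory ring
$\kmw(F)$ in terms of the orderings of the field $F$. The space of these
primes is the target of Balmer's comparison map \cite{Ba} for the stable
motivic homotopy category, and Heller and Ormsby \cite{HO} use Thornton's list
to prove that this map is onto. The part of the list concerning Milnor
$K$-theory also enters the recent work of Schemeil and Sparks \cite{SS} on
Tate motives.

Thornton's proof, the only earlier one we know, assumes
$\operatorname{char}F\neq 2$ and treats the quotients of $\kmw(F)$ by $\eta$
and by $h=2+\eta[-1]$ separately. The first quotient is Milnor $K$-theory. The
second is identified with the extended Rees algebra of the fundamental ideal
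of the Witt ring by a theorem of Morel \cite{Mo}, which rests on the Milnor
conjecture. Each quotient then needs its own construction of an ordering from
a prime and its own comparison of topologies, after which the two spectra are
glued.

We instead attach to a prime $J$ the group of units $a$ with $[a]\in J$. The
Steinberg relation forces this group to be $F^\times$ or a positive cone,
whether $J$ contains $\eta$ or $h$. That leaves only the primes of
$\Z[\eta]/(2\eta)$ and $\Z[y,y\inv]$ to be found. Thus Morel's theorem, the
Witt ring and real closures drop out, orderings and topology are each handled
once, and there is nothing to glue. The restriction on the characteristic
disappears as well.

Several ingredients are borrowed, although we prove all that we use.
Lemma~\ref{lem:cone} is closest to Thornton's argument for $\km(F)/(2)$
\cite[\S3.2]{Th}, and the idea of reading an ordering off a prime goes back to
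Lorenz and Leicht \cite{LL}. The identity $-a=(1-a)/(1-a\inv)$ is the one
Milnor uses to show that $\{a,-a\}=0$ \cite[\S1]{Mi}, and the relation $[1]=0$
is in \cite[Lemma 3.5]{Mo2}. Efrat \cite{Ef} relates orderings to quotients of
Milnor $K$-theory by subgroups of $F^\times$. Up to signs, the ring $R$ and
the maps $s_\alpha$ below occur in \cite{Th}, where they come from signatures
of forms. Finally, Heller and Ormsby \cite[\S3]{HO} divide Thornton's primes
according to whether they contain $[-1]$, and compute the localization at
$[-1]$ for real closed fields.

\subsection*{Outline of the paper}

Section~\ref{sec:kmw} fixes definitions and states the theorem.
Section~\ref{sec:spec} begins with the lemma that sorts the primes into two
kinds. These are listed in subsections \ref{subsec:closed} and
\ref{subsec:open}, and subsection~\ref{subsec:spec} completes the proof.

\section{Milnor-Witt $K$-Theory and Orderings}\label{sec:kmw}

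Let $F$ be any field.

\begin{dfn}
The graded ring $\kmw=\kmw(F)$ is the associative unital ring with generators
$[a]$ of degree $1$, for $a\in F^\times$, and $\eta$ of degree $-1$, subject
to the relations
\begin{enumerate}
\item $[ab]=[a]+[b]+\eta[a][b]$,
\item $[a][b]=0$ whenever $a+b=1$ (the Steinberg relation),
\item $\eta[a]=[a]\eta$, and
\item $h\eta=0$, where $h=2+\eta[-1]$.
\end{enumerate}
For $S\subseteq F^\times$ we put $[S]=\{[a]:a\in S\}$.
\end{dfn}

A homogeneous two-sided ideal is \emph{prime} if its quotient is a nonzero
ring without zero divisors.\footnote{By comparison of leading terms, it is
enough to test homogeneous elements. Homogeneous elements of $\kmw$ commute up
to a central unit \cite[Corollary 3.8]{Mo2}, so this also agrees with the
usual notion of a prime in a noncommutative ring.} The set $\spec^h(\kmw)$ of
homogeneous primes carries the Zariski topology, generated by the sets
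$U(q)=\{J:q\notin J\}$ for $q\in\kmw$.

An ordering $\alpha$ of $F$ is specified by its \emph{positive cone}: a
subgroup $P_\alpha\subseteq F^\times$, closed under addition, with
$F^\times=P_\alpha\amalg -P_\alpha$. The set $X_F$ of orderings, which may be
empty, carries the Harrison topology, generated by the sets
$H(a)=\{\alpha:a\in P_\alpha\}$ for $a\in F^\times$. This is the topology
induced from $\{\pm1\}^{F^\times}$.

\begin{thm}[Thornton \cite{Th}, for $\operatorname{char}F\neq2$]
\label{thm:main}
For every field $F$,
\[
\spec^h(\kmw)=A\amalg B\amalg C\amalg D\amalg
\{([F^\times],2),\ ([F^\times],\eta),\ ([F^\times],2,\eta)\},
\]
where
\begin{align*}
A&=\{([P_\alpha],h):\alpha\in X_F\},\\
B&=\{([P_\alpha],2,\eta):\alpha\in X_F\},\\
C&=\{([P_\alpha],h,p):\alpha\in X_F,\ p\text{ an odd prime}\},\\
D&=\{([F^\times],\eta,p):p\text{ an odd prime}\},
\end{align*}
and no ideal is listed twice. The subspaces $A$ and $B$ are each homeomorphic
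to $X_F$.
\end{thm}

\section{Homogeneous Primes of $\kmw$}\label{sec:spec}

We need two identities. Put $u=1+\eta[-1]$. Relation (1) for the pair $(-1,1)$
says that $u[1]=0$, while $u^2=1+h\eta[-1]=1$ by (4). Relation (1) for the
pair $(-1,-1)$ says that $[1]=h[-1]$. Therefore
\[
[1]=0\qquad\text{and}\qquad h[-1]=0.
\]

\begin{lem}\label{lem:cone}
For $J\in\spec^h(\kmw)$, the set $P(J)=\{a\in F^\times:[a]\in J\}$ is either
$F^\times$ or the positive cone of an ordering.
\end{lem}

\begin{proof}
Write $P=P(J)$. We have $1\in P$, and if $a\in P$ then (1) gives
$[ab]\equiv[b]\pmod J$ for every $b$. Taking $b\in P$ and $b=a\inv$ shows that
$P$ is a subgroup of $F^\times$. Since $J$ is prime, (2) gives
\begin{equation}\tag{$*$}
\text{if $a,b\in F^\times$ and $a+b=1$, then $a\in P$ or $b\in P$.}
\end{equation}

Suppose $a\notin P$. Then $a\neq1$ and $a\inv\notin P$, so $(*)$ puts both
$1-a$ and $1-a\inv$ in $P$. Their ratio is $-a$. Hence $F^\times=P\cup-P$.

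If $-1\in P$, this says that $P=F^\times$. Otherwise the union is disjoint.
For $a,b\in P$ the sum $c=a+b$ is then nonzero, and $(*)$ puts $a/c$ or $b/c$
in $P$. Either way $c\in P$, so $P$ is a positive cone.
\end{proof}

\subsection{Determination of the primes with $P(J)=F^\times$}
\label{subsec:closed}

\begin{lem}\label{lem:closed}
The homogeneous primes with $P(J)=F^\times$ are the distinct ideals
$([F^\times],2)$, $([F^\times],\eta)$, and $([F^\times],\eta,p)$ for $p$ any
prime number.
\end{lem}

\begin{proof}
Setting every $[a]$ equal to zero in the presentation gives
$\kmw/([F^\times])=\Z[\eta]/(2\eta)$. The homogeneous primes of this ring that
contain $\eta$ correspond to the primes of $\Z$. One that omits $\eta$
contains $2$. It then equals $(2)$, since the only nonzero homogeneous
elements of the domain $\FF_2[\eta]$ are the powers of $\eta$.
\end{proof}

\subsection{Determination of the primes with $P(J)=P_\alpha$}
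\label{subsec:open}

Fix $\alpha\in X_F$, and let $R$ be the commutative graded ring
$\Z[\eta,y]/(2+\eta y)$, where $y$ has degree $1$. Define a map of graded
rings
\[
s_\alpha:\kmw\to R,\qquad \eta\mapsto\eta,\qquad
[a]\mapsto\begin{cases}0&\text{if }a\in P_\alpha,\\
y&\text{if }a\notin P_\alpha.\end{cases}
\]
This respects the relations. Indeed, (1) is immediate if $a$ or $b$ is
positive, and reads $0=(2+\eta y)y$ if both are negative; (2) holds because
two negative elements cannot sum to $1$; and (3) and (4) hold because $R$ is
commutative and $h\mapsto0$.

\begin{lem}\label{lem:open}
The homogeneous primes with $P(J)=P_\alpha$ are the distinct ideals
\[
([P_\alpha],h),\qquad ([P_\alpha],2,\eta),\qquad
([P_\alpha],h,p)\quad\text{for $p$ an odd prime.}
\]
They are the preimages under $s_\alpha$ of $(0)$, $(2,\eta)$ and $(p)$,
respectively.
\end{lem}

\begin{proof}
The map $s_\alpha$ induces an isomorphism $\kmw/([P_\alpha],h)\cong R$. Its
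inverse is given by $\eta\mapsto\eta$ and $y\mapsto[-1]$, because (1) shows
that $[-a]\equiv[-1]$ modulo $([P_\alpha])$ for $a\in P_\alpha$.

If $P(J)=P_\alpha$, then $[-1]\notin J$, so $h[-1]=0$ forces $h\in J$. The
primes we seek are therefore exactly the preimages of the homogeneous primes
of $R$ that omit $y$. These correspond to the homogeneous primes of
$R[y\inv]=\Z[y,y\inv]$. Each homogeneous element of this last ring is an
integer times a unit, so there is exactly one such prime over each prime ideal
of $\Z$.

It remains to exhibit them. The polynomial $2+\eta y$ is irreducible in the
factorial ring $\Z[\eta,y]$. Hence
\[
R,\qquad R/(2,\eta)=\FF_2[y],\qquad R/(p)=\FF_p[y,y\inv]\quad(p\text{ odd})
\]
are graded domains with $y\neq0$, of characteristic $0$, $2$ and $p$. So the
primes in question are $(0)$, $(2,\eta)$ and $(p)$. Their preimages have the
stated generators, since $h\in(2,\eta)$.
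\end{proof}

\subsection{Determination of $\spec^h(\kmw)$}\label{subsec:spec}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:cone}, the lists in Lemmas \ref{lem:closed} and
\ref{lem:open} together contain each homogeneous prime exactly once. This is
the asserted decomposition.

For the topology, let $\mathfrak r\subseteq R$ be $(0)$ or $(2,\eta)$, so that
$f(\alpha)=s_\alpha\inv(\mathfrak r)$ defines a bijection from $X_F$ to $A$ or
$B$, respectively. Any $q\in\kmw$ can be written using finitely many symbols
$[a]$, and $s_\alpha(q)$ depends only on the signs of those $a$. Thus
$\alpha\mapsto s_\alpha(q)$ is locally constant, and
\[
f\inv(U(q))=\{\alpha:s_\alpha(q)\notin\mathfrak r\}
\]
is open. So $f$ is continuous. Since $y\notin\mathfrak r$, the choice $q=[-a]$
gives $f\inv(U([-a]))=H(a)$. These sets generate the topology of $X_F$, so $f$
is a homeomorphism.
\end{proof}

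\begin{rmk}
The same argument identifies the whole open set $U([-1])=A\amalg B\amalg C$
with $X_F\times\spec\Z$. By the proof of Lemma~\ref{lem:open}, each pair
$(\alpha,\mathfrak p)$ corresponds to a unique prime $J$ with $P(J)=P_\alpha$
lying over $\mathfrak p$. If $q$ is homogeneous of degree $n$, the image of
$s_\alpha(q)$ in $\Z[y,y\inv]$ is $m(\alpha)y^n$ for a locally constant
function $m:X_F\to\Z$. Then $q\notin J$ if and only if
$m(\alpha)\notin\mathfrak p$, which is an open condition on
$(\alpha,\mathfrak p)$. This gives continuity, as every $U(q)$ is the union of
the $U(q_i)$ over the homogeneous components $q_i$ of $q$. Conversely, for
$k\in\Z$ the set $U(k[-a])$ corresponds to
$H(a)\times\{\mathfrak p:k\notin\mathfrak p\}$, and such sets generate the
product topology.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{Ba}
P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus
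Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10}
(2010), 1521--1563.

\bibitem{Ef}
I.~Efrat, \emph{Quotients of Milnor $K$-rings, orderings, and valuations},
Pacific J. Math. \textbf{226} (2006), 259--275.

\bibitem{HO}
J.~Heller and K.~Ormsby, \emph{Primes and fields in stable motivic homotopy
theory}, Geom. Topol. \textbf{22} (2018), 2187--2218; arXiv:1608.02876.

\bibitem{LL}
F.~Lorenz and J.~Leicht, \emph{Die Primideale des Wittschen Ringes}, Invent.
Math. \textbf{10} (1970), 82--88.

\bibitem{Mi}
J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math.
\textbf{9} (1970), 318--344.

\bibitem{Mo}
F.~Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de
Witt}, Comment. Math. Helv. \textbf{79} (2004), 689--703.

\bibitem{Mo2}
F.~Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes
in Math. 2052, Springer, 2012.

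\bibitem{SS}
J.~P.~Schemeil and F.~Sparks, \emph{Tate and Artin--Tate motivic
tensor-triangular geometry}, preprint (2026), arXiv:2610.40806.

\bibitem{Th}
R.~Thornton, \emph{The homogeneous spectrum of Milnor-Witt $K$-theory},
J. Algebra \textbf{459} (2016), 376--388; arXiv:1510.08499.

\end{thebibliography}

\end{document}
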